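\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\Der}{\mathbf D}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\smod}{\mathsf{mod}}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
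\DeclareMathOperator{\GProj}{\mathsf{GProj}}
\DeclareMathOperator{\Gproj}{\mathsf{Gproj}}
\DeclareMathOperator{\uGProj}{\underline{\mathsf{GProj}}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\Ho}{\mathsf H}

\begin{document}

\title[Pure-Semisimple Categories of Gorenstein-Projectives]{On Algebras with a Pure-Semisimple Category of Gorenstein-Projective Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beligiannis proved that all Gorenstein-projective modules over an Artin algebra are direct sums of finitely generated modules exactly when the algebra is virtually Gorenstein and all these modules are direct sums of indecomposable ones. We decide whether virtual Gorensteinness is needed in this statement. Over an algebraically closed field it is superfluous if and only if the field has infinite transcendence degree over its prime field. Thus it can be dropped over $\mathbb C$, but not over $\overline{\mathbb Q}$. Over every field of finite transcendence degree we construct a finite-dimensional algebra with two infinite-dimensional indecomposable Gorenstein-projective modules such that every Gorenstein-projective module is a direct sum of copies of these two and a projective module. The construction rests on a finitely generated semifree $\ZZ/2$-graded dg algebra whose homology is an infinite-dimensional division algebra.
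\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

By the theorems of Auslander \cite{A} and Ringel--Tachikawa \cite{RT}, finite representation type of an Artin algebra $\Lambda$ can be read off from either of two decomposition properties: all modules are direct sums of finitely generated modules, or all modules are direct sums of indecomposable modules. For the category $\GProj\Lambda$ of Gorenstein-projective modules the corresponding properties are:
\begin{itemize}
\item[$(\dagger)$] \emph{every module in $\GProj\Lambda$ is a direct sum of finitely generated modules;}
\item[$(\ddagger)$] \emph{every module in $\GProj\Lambda$ is a direct sum of indecomposable modules.}
\end{itemize}
The second says that $\GProj\Lambda$ is pure-semisimple. It is equivalent to the absence of non-zero phantom maps in the stable category $\uGProj\Lambda$.

Chen \cite{Chen} showed that a Gorenstein algebra satisfies $(\dagger)$ if and only if it is of finite CM-type, that is, it has only finitely many finitely generated indecomposable Gorenstein-projective modules. The general case is the main theorem of Beligiannis \cite[Theorem 4.10]{B}. Among the conditions shown there to be equivalent to $(\dagger)$ are the following three: $\Lambda$ is virtually Gorenstein and of finite CM-type; $\Lambda$ is virtually Gorenstein and satisfies $(\ddagger)$; $\Lambda$ is virtually Gorenstein and $\uGProj\Lambda$ is phantomless. Here virtual Gorensteinness means that the finitely generated Gorenstein-projective modules generate $\GProj\Lambda$ under filtered colimits.

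One would like to remove this hypothesis. Kimura, Mifune, Otake and Takahashi \cite[Theorem 1.4]{KMOT} recently showed, answering questions of Chen, that it cannot be removed from the first condition: over any field there is an algebra whose finitely generated Gorenstein-projective modules are projective, but which has non-projective Gorenstein-projective modules. The other two conditions are of a different nature, because they already constrain all the large modules. For them the question is whether $(\ddagger)$ alone implies $(\dagger)$, as it does in the classical theorem. We show that the answer depends on the ground field:
\begin{quote}
\emph{Let $k$ be algebraically closed. Then $(\ddagger)$ implies $(\dagger)$ for all finite-dimensional $k$-algebras if and only if $k$ has infinite transcendence degree over its prime field.}
\end{quote}

We now describe the contents of the paper. Section 2 contains the tools we need on purity, dg algebras and universal localization.

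In Section 3 we prove the positive results. For every Artin algebra, $(\ddagger)$ implies finite CM-type, see Proposition \ref{cmfinite}. If the algebra is defined over a proper algebraically closed subfield of the ground field, then $(\ddagger)$ implies $(\dagger)$, see Theorem \ref{positive}. This removes virtual Gorensteinness from the last two conditions above for all finite-dimensional algebras over $\mathbb C$, see Corollary \ref{complex}.

The next three sections prepare the counterexample. In Section 4 we realize the derived category of any finite cell $\ZZ/2$-graded dg algebra as $\uGProj\Lambda$, see Proposition \ref{realize}. It remains to find such a dg algebra whose homology is an infinite-dimensional division algebra, so we must invert infinitely many matrices by finitely many cells without creating further homology. In Section 5 we encode the inversions in an infinite but periodic system of linear equations over a ring built from a right-angled Artin group. In Section 6 we cancel the unknowns and the equations of this system against the infinitely many top-dimensional cells of a resolution of that ring, see Theorem \ref{division}. The cancellation is not homogeneous, which is why we work with a $\ZZ/2$-grading. The general plan of trading a recursive enumeration for finite data goes back to Higman \cite{Hi}, and our resolutions are modelled on the complexes of Bestvina--Brady \cite{BB}.

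In Section 7 we put the pieces together. Over every field of finite transcendence degree we obtain an algebra which satisfies $(\ddagger)$, has exactly two non-projective indecomposable Gorenstein-projective modules, and is not virtually Gorenstein, see Theorem \ref{counter}. The dichotomy displayed above is Theorem \ref{main}.

\section{Preliminaries}

Here we record the known results on which we rely and prove a few general lemmas.

\subsection{Purity}
Let $\Lambda$ be an Artin algebra. The subcategory $\GProj\Lambda$ is definable, and $\uGProj\Lambda$ is a compactly generated triangulated category, see \cite[\S4.1]{B}. We use the following facts from \cite{Kr01} and \cite{Pr}.
\begin{itemize}
\item[(P1)] A module is $\Sigma$-pure-injective if and only if it has the descending chain condition on pp-definable subgroups. All modules in a definable subcategory are direct sums of indecomposables if and only if they are all pure-injective, if and only if they are all $\Sigma$-pure-injective.
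\item[(P2)] The Ziegler spectrum of $\Lambda$ is quasi-compact and its points of finite length are open. Its closed subsets correspond bijectively to the definable subcategories, and also to the Serre subcategories of the category of finitely presented functors on $\smod\Lambda$.
\item[(P3)] A module $M$ has finite length over $\End(M)$ if and only if its lattice of pp-definable subgroups has finite length. In that case all $\End(M)$-submodules of all $M^n$ are pp-definable.
\end{itemize}

\begin{lem}\label{phantom}
$\Lambda$ satisfies $(\ddagger)$ if and only if $\uGProj\Lambda$ is phantomless.
\end{lem}
\begin{proof}
The stable category is phantomless if and only if all its objects are pure-injective \cite[\S2.3]{B}. Both for modules and for objects of the stable category, $M$ is pure-injective if and only if every summation map $M^{(I)}\to M$ factors through $M^{(I)}\to M^I$, see \cite{Pr} and \cite[Theorem 1.8]{Kr00}. Sums and products in $\uGProj\Lambda$ are those of modules. Projective $\Lambda$-modules are pure-injective, so a map $M^{(I)}\to M$ which factors through a projective extends to $M^I$. Hence the two criteria agree, and (P1) applies.
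\end{proof}

\subsection{Finite Models of DG Algebras}
Let $k$ be a field. Unless stated otherwise, dg algebras and dg modules are $\ZZ/2$-graded over $k$. A non-negatively graded dg algebra, with differential of degree $-1$, is one such after reducing degrees modulo $2$. We \textbf{attach a cell} to a dg algebra $A$ by forming the free product $A\langle x\rangle$ with a homogeneous variable $x$, where $dx$ is a cycle of $A$. A \textbf{finite cell algebra} is obtained from $k$ by finitely many such steps. We say that $A$ has a \textbf{finite model} if there is a quasi-isomorphism from a finite cell algebra to $A$.

Filtering $A\langle x\rangle$ by the number of letters $x$ gives shifted tensor powers of $A$ as subquotients. So attaching a cell, or any set of cells, preserves quasi-isomorphisms. Changing $dx$ by a boundary does not change $A\langle x\rangle$ up to isomorphism. It follows that if $A$ has a finite model, then so does $A\langle x\rangle$.

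For a group $G$ and a graded $kG$-module $V$, let $T(V)\rtimes G$ be the skew group algebra of the tensor algebra of $V$ over $k$. The group acts on it by conjugation. A derivation vanishing on $kG$ amounts to an equivariant map $V\to T(V)\rtimes G$. If $V'$ is a free $kG$-module with basis $X$, then $T(V\oplus V')\rtimes G=(T(V)\rtimes G)\langle X\rangle$.

\begin{lem}\label{attach}
Let $A'=T(V\oplus V')\rtimes G$ be a dg algebra with $d(G)=0$, in which $V'$ has a single parity and $d(V\oplus V')$ lies in $A=T(V)\rtimes G$. Suppose that $V'$ has a finite resolution by finitely generated free $kG$-modules. If $A$ has a finite model, then so does $A'$.
\end{lem}
\begin{proof}
Let $F\to V'$ be such a resolution. Extend the differential of $A$ to $A''=T(V\oplus F)\rtimes G$, using the differential of $F$ on $F_{>0}$ and the composite $F_0\to V'\to A$ on $F_0$. Then $A''$ arises from $A$ by attaching finitely many cells. Filter the natural map $A''\to A'$ by the number of letters from $F$, resp.\ $V'$. By the K\"unneth formula, each subquotient of $A''$ is the total complex of a finite resolution of the corresponding subquotient of $A'$. So $A''\to A'$ is a quasi-isomorphism.
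\end{proof}

\subsection{Localizations and Linear Systems}
Following \cite{NR}, a map of $k$-algebras $R\to L$ is a \textbf{stably flat localization} if it is the universal localization at a set of square matrices and $\Tor^R_i(L,L)=0$ for $i>0$. Then $\Tor^R$ and $\Tor^L$ agree on $L$-modules. Such maps are closed under composition, since by Cramer's rule a square matrix over $L$ is stably associated to one coming from $R$. Every universal localization of a hereditary ring is stably flat. See \cite[Chapter 4]{Sch} for these facts.

A \textbf{left system} over $R$ is a possibly infinite system of linear equations $\sum rz=\alpha$, with finite sums, unknowns $z$, and $r,\alpha\in R$. In a \textbf{right system} the equations are $\sum zr=\alpha$. A subsystem consists of some equations and a set of unknowns containing all those which occur in them. We call a system \textbf{regular over $L$} if any finitely many equations and unknowns belong to a finite subsystem whose coefficient matrix is square and invertible over $L$. It then has exactly one solution in each $L$-ring. The next lemma is a variant of the description of derived localizations in \cite{Dw,NR}.

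\begin{lem}\label{localize}
Let $R\to L$ be a stably flat localization at a set of matrices $\Sigma$. Take a left and a right system, with disjoint sets of unknowns, both regular over $L$. Assume that the matrices in $\Sigma$ are invertible over every $R$-ring in which both systems are solvable. Let $S=R\langle z,h\rangle$ have a generator $z$ of degree $0$ for each unknown and a generator $h$ of degree $1$ for each equation, with $\partial h$ the difference of its two sides. Then there is a quasi-isomorphism $S\to L$.
\end{lem}
\begin{proof}
The solution in $L$ gives a map $\Ho_0(S)\to L$, and the assumption on $\Sigma$ gives a map $L\to\Ho_0(S)$. They are mutually inverse, because solutions in $L$-rings are unique and $R\to L$ is an epimorphism.

Let $U$ be the span of the $z$ and $h$. Tensoring the standard sequence $0\to S\otimes U\otimes S\to S\otimes_RS\to S\to0$ with $L$ on the right gives an exact sequence of dg $S$-modules
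\[
0\longrightarrow S\otimes U\otimes L\longrightarrow S\otimes_RL\longrightarrow L\longrightarrow0 .
\]
The first term is semifree, and the second is $S\Lot_RL$ as $S$ is free over $R$. Apply $L\Lot_S-$. The first term becomes the two-term complex $L\otimes U\otimes L$ whose differential is given by the coefficient matrices. It is acyclic by regularity. Hence $L\Lot_SL\cong L\Lot_RL\cong L$. Suppose that $i>0$ is minimal with $\Ho_i(S)\neq0$, and let $I=\Ker(S\to L)$. Then $\Ho_{i+1}(L\Lot_SL)\cong\Ho_i(L\Lot_SI)\cong\Ho_i(S)\ne0$, a contradiction.
\end{proof}

\begin{lem}\label{hnn}
Let $N_\omega$ be finitely many subgroups of a group $G$, and put
\begin{equation}\label{RGamma}
R=T\Big(\bigoplus_\omega k[G/N_\omega]\Big)\rtimes G,\qquad
\Gamma=\langle\, G,\ q_\omega\mid [q_\omega,N_\omega]=1\,\rangle .
\end{equation}
Write $q_\omega$ also for the trivial coset in $k[G/N_\omega]$. Then $R\to k\Gamma$ is a stably flat localization.
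\end{lem}
\begin{proof}
The algebra $R$ is presented over $kG$ by generators $q_\omega$ commuting with $N_\omega$, so inverting them gives $k\Gamma$. Since $R$ is a tensor ring over $kG$, there is an exact sequence $0\to\bigoplus R\otimes_{kN_\omega}R\to R\otimes_{kG}R\to R\to0$. Both $R$ and $k\Gamma$ are free over $kG$ on either side. Therefore $k\Gamma\Lot_Rk\Gamma$ is the complex
\[
\bigoplus_\omega k\Gamma\otimes_{kN_\omega}k\Gamma\longrightarrow k\Gamma\otimes_{kG}k\Gamma,\qquad 1\otimes1\longmapsto q_\omega\otimes1-1\otimes q_\omega .
\]
This is the chain complex of the Bass--Serre tree of $\Gamma$ tensored with $k\Gamma$, so the map is injective.
\end{proof}

\subsection{Right-Angled Artin Groups}
A \textbf{right-angled Artin group} is given by finitely many standard generators and relations saying that certain pairs of them commute. Any set of standard generators generates the right-angled Artin group with the inherited relations. The trivial module has a finite resolution by finitely generated free modules. See \cite{Cha} for both facts.

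\begin{cor}\label{raagmodel}
The group algebra of a right-angled Artin group has a finite model.
\end{cor}
\begin{proof}
Singling out one generator $q$, write the group as $\Gamma$ in \eqref{RGamma}, with $G$ and $N$ right-angled Artin groups on fewer generators. By induction and Lemma \ref{attach}, $R$ has a finite model. Now apply Lemmas \ref{hnn} and \ref{localize} to the equations $qz=1$ and $z'q=1$.
\end{proof}

Let $\Gamma$ be a subgroup of a right-angled Artin group $\widehat G$. The terms $\widehat G_i$ of the lower central series intersect trivially, and the groups $\widehat G/\widehat G_i$ are torsion-free \cite{DK}. In particular $\Gamma$ is bi-orderable. Let $\DD_\Gamma$ be the division subring generated by $k\Gamma$ in the Malcev--Neumann ring $k(\!(\Gamma)\!)$; it is the Hughes-free division ring of fractions of $k\Gamma$. Results of Jaikin-Zapirain \cite[Theorem 1.2 and Corollary 1.3]{JZ} give the following for each matrix $f$ over $k\Gamma$.
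\begin{itemize}
\item[(J1)] The rank of $f$ over $\DD_\Gamma$ is at least its rank under any homomorphism from $k\Gamma$ to a division ring.
\item[(J2)] The rank of $f$ over $\DD_\Gamma$ is the limit of its ranks over the Ore fields of the algebras $k[\Gamma/(\Gamma\cap\widehat G_i)]$.
\end{itemize}
We write $\UT_l$ for the group of unitriangular $l\times l$ integer matrices.

\begin{lem}\label{field}
\begin{enumerate}
\item $k\Gamma\to\DD_\Gamma$ is a stably flat localization.
\item A square matrix over $k\Gamma$ is invertible over $\DD_\Gamma$ if and only if, for some $l$ and some homomorphism $\widehat G\to\UT_l$, its image is invertible over the Ore field of $k[\UT_l]$.
\item $\DD_\Gamma\otimes k'$ is a division ring for every algebraic extension $k'/k$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The map which kills one standard generator has free kernel, since the kernel acts freely on the Bass--Serre tree. So $\widehat G$, and hence $\Gamma$, has a finite subnormal series with free factors. We use induction on its length. Write $\Gamma=N\rtimes F$, where $F$ is free and (i) holds for $N$. By (J1) the set of matrices over $kN$ which are invertible over $\DD_N$ is stable under automorphisms of $N$. Hence $F$ acts on $\DD_N$, and the localization of $k\Gamma$ at this set is $L=\DD_N\rtimes F\cong\DD_N\otimes_{kN}k\Gamma$. As $L$ is free over $\DD_N$, we have $\Tor_i^{k\Gamma}(L,L)=\Tor_i^{kN}(\DD_N,L)=0$ for $i>0$.

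The ring $L$ is a coproduct over $\DD_N$ of skew Laurent polynomial rings. By Cohn's theorems \cite[Chapters 4 and 5]{Co} it is a free ideal ring, in particular hereditary, and its localization at all full matrices is a division ring $\DD'$. Thus $k\Gamma\to\DD'$ is a stably flat localization. By (J1) there is a map of $k\Gamma$-rings $\DD'\to\DD_\Gamma$. It is bijective because $k\Gamma$ generates $\DD_\Gamma$ as a division ring.

(ii) This follows from (J1), (J2) and the fact that a finitely generated torsion-free nilpotent group embeds in some $\UT_l$ \cite[Chapter 5]{Se}.

(iii) We may assume that $k'/k$ is finite. Then $\DD_\Gamma\otimes k'$ is a subring of $k'(\!(\Gamma)\!)$, hence a domain, and it is finite-dimensional over $\DD_\Gamma$.
\end{proof}

\medskip
\noindent\textbf{Conventions and Notations.} Modules are left modules and maps are composed from right to left. Undecorated tensor products are over $k$. We write $\mathsf D$ for the standard duality of an Artin algebra, and $\Gproj\Lambda$, resp.\ $\proj\Lambda$, for the finitely generated Gorenstein-projective, resp.\ projective, modules. The derived category of $\ZZ/2$-graded dg modules over $E$ is $\Der(E)$, with shift $[1]$. The transcendence degree of a field is taken over its prime field.

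\section{Pure-Semisimplicity and Finite CM-Type}

In this section we draw consequences from $(\ddagger)$ without assuming virtual Gorensteinness. The first holds for all Artin algebras. Obtaining approximations from a chain condition, as we do here, is an idea going back to \cite{ZH}.

\begin{prop}\label{cmfinite}
An Artin algebra $\Lambda$ which satisfies $(\ddagger)$ is of finite CM-type.
\end{prop}
\begin{proof}
Let $M$ be the direct sum of representatives of all modules in $\Gproj\Lambda$, and fix $A\in\smod\Lambda$. For $f\colon X\to A$ with $X\in\Gproj\Lambda$, let $K_f$ be the kernel of $\mathsf DA\otimes_\Lambda M\to\mathsf DX\otimes_\Lambda M$. The $K_f$ are values at $M$ of finitely presented subfunctors of $\mathsf DA\otimes_\Lambda-$, so by (P1) they satisfy the descending chain condition. They are closed under finite intersections, so there is a smallest one.

For $Y\in\Gproj\Lambda$ we have $\mathsf DA\otimes_\Lambda Y\cong\mathsf D\Hom_\Lambda(Y,A)$. Thus the $Y$-component of $K_f$ vanishes exactly when all maps $Y\to A$ factor through $f$. For each $Y$ some $f$ has this property. Hence the smallest $K_f$ is zero, and $\Gproj\Lambda$ is contravariantly finite. By \cite[Theorem 3.1]{B}, a contravariantly finite resolving subcategory is of finite representation type if all filtered colimits of its objects are direct sums of indecomposables. This applies to $\Gproj\Lambda$.
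\end{proof}

\begin{thm}\label{positive}
Let $k_0\subsetneq k$ be fields with $k_0$ algebraically closed. Let $\Lambda_0$ be a finite-dimensional $k_0$-algebra and $\Lambda=\Lambda_0\otimes_{k_0}k$. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ satisfies $(\dagger)$.
\item $\Lambda$ satisfies $(\ddagger)$.
\item $\Lambda_0$ satisfies $(\dagger)$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $M_k=M\otimes_{k_0}k$. An acyclic complex $P$ of projectives over an Artin algebra $\Lambda$ is totally acyclic if and only if $\mathsf D\Lambda\otimes_\Lambda P$ is acyclic. So extension and restriction of scalars preserve Gorenstein-projectivity. The implication (i) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (iii) If a pp formula over $\Lambda_0$ defines $U$ in $M$, then it defines $U_k$ in $M_k$. By (P1), all modules in $\GProj\Lambda_0$ are therefore $\Sigma$-pure-injective and direct sums of indecomposables. Suppose that one of these indecomposables is infinite-dimensional.

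We first find one which is endofinite, compare \cite{Kr98}. By (P2) the infinite-dimensional indecomposables in $\GProj\Lambda_0$ form a non-empty closed set, and it contains a minimal non-empty closed set. Let $M$ be a point of the latter. The quotient of the category of finitely presented functors by those vanishing on $M$ has no proper non-zero Serre subcategory. In it, the subobjects of the forgetful functor are the pp-definable subgroups of $M$. By the chain condition there is a simple object, so all objects have finite length. By (P3), $M$ has finite length over its local endomorphism ring $O$.

Let $U\subseteq M$ be a simple $O$-submodule. Since $M$ is infinite-dimensional, so is the division algebra $\End_O(U)\cong(O/\rad O)^{\mathrm{op}}$. Choose $\theta\in\End_O(U)\setminus k_0$ and $\lambda\in k\setminus k_0$. Both are transcendental over $k_0$. By (P3), $U$ and the graph of $\theta$ are pp-definable. Hence
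\[
U_k\ \supseteq\ (\theta-\lambda)U_k\ \supseteq\ (\theta-\lambda)^2U_k\ \supseteq\ \cdots
\]
is a chain of pp-definable subgroups of the $\Lambda$-module $M_k$. Now $U_k$ is a non-zero free module over the domain $k_0(\theta)\otimes_{k_0}k$. The element $\theta-\lambda$ is non-zero, and it is not a unit because it is killed by the homomorphism $\theta\mapsto\lambda$ to $k$. So the chain is strictly descending, contrary to (ii).

(iii) $\Rightarrow$ (i) By Proposition \ref{cmfinite}, $\GProj\Lambda_0=\Add T$ for a finitely generated generator $T$. Let $A=\End_{\Lambda_0}(T)$, so that $A_k=\End_\Lambda(T_k)$ and $\rad A_k=(\rad A)_k$. For $M\in\GProj\Lambda$, the right $A_k$-module $Y=\Hom_\Lambda(T_k,M)=\Hom_{\Lambda_0}(T,M)$ is projective over $A$. Hence
\[
\Tor_1^{A_k}(Y,A_k/\rad A_k)=\Tor_1^A(Y,A/\rad A)=0,
\]
and $Y$ is projective over $A_k$. As $T_k$ is a generator, $\Hom_\Lambda(T_k,-)$ is fully faithful. So $M$ is a direct sum of summands of $T_k$.
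\end{proof}

\begin{cor}\label{complex}
Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field $k$ of infinite transcendence degree, for instance $\mathbb C$. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ satisfies $(\dagger)$.
\item $\Lambda$ satisfies $(\ddagger)$.
\item $\uGProj\Lambda$ is phantomless.
\item $\Lambda$ is virtually Gorenstein and of finite CM-type.
\end{enumerate}
\end{cor}
\begin{proof}
The algebraic closure of the subfield generated by the structure constants of $\Lambda$ is a proper subfield of $k$. Apply Theorem \ref{positive}, Lemma \ref{phantom}, and the equivalence (i) $\Leftrightarrow$ (iv) of \cite[Theorem 4.10]{B}.
\end{proof}

\section{Stable Categories from Finite Cell Algebras}

The following result reduces the search for a counterexample to a problem on dg algebras. The first step of its proof is a $\ZZ/2$-graded form of Efimov's presentation of a finite cell dg category as a quotient of a directed one \cite{Ef}. The second step extends the interpretation of differential modules as Gorenstein-projective modules in \cite{RZ}.

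\begin{prop}\label{realize}
For every finite cell algebra $E$ over $k$ there are a finite-dimensional $k$-algebra $\Lambda$ and a $k$-linear equivalence $\uGProj\Lambda\approx\Der(E)$.
\end{prop}
\begin{proof}
\emph{Step 1.} Give the generators $x_l$ of $E$, in order, positive integer weights $w_l$ such that all monomials in $dx_l$ have weight less than $w_l$. Let $w\geq1$ be an upper bound for the $w_l$, and let $F_m$ be the span of the monomials of weight at most $m$. The matrices $(b_{ij})_{0\le i,j\le w}$ with $b_{ij}\in F_{i-j}$ form a finite-dimensional lower triangular dg algebra $B$, with diagonal idempotents $e_i$ and $e_iBe_i=k$. For a dg $B$-module $X$ put $X_i=e_iX$. The element $1\in F_1$ gives maps $s_i\colon X_i\to X_{i+1}$. Let $\mathcal L\subseteq\Der(B)$ consist of the modules for which all $s_i$ are quasi-isomorphisms.

The column functor $\rho\colon\Der(E)\to\Der(B)$, $Y\mapsto Y^{w+1}$, takes values in $\mathcal L$ and reflects isomorphisms. Its left adjoint is $Q\Lot_B-$, where $Q$ is the bimodule of rows of length $w+1$ over $E$. We claim that the unit is invertible at every $X\in\mathcal L$. It will follow that $\Der(E)\approx\mathcal L$.

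Compute $Q\Lot_BX$ by the bar construction relative to $\bigoplus ke_i$, and filter it by the total weight of the factors from $Q$ and $B$. This filtration is exhaustive and starts in weight $0$. Passing to the associated graded complex replaces the differential of $E$ by zero and makes all monomials of positive weight act by zero on $X$. It suffices to prove the claim in that situation. There $X$ is quasi-isomorphic to a direct sum of shifts of $\rho(k)$, where $k$ is the trivial $E$-module. Right multiplication by the $x_l$ gives a projective resolution
\[
0\longrightarrow\bigoplus_lBe_{w_l}\longrightarrow Be_0\longrightarrow\rho(k)\longrightarrow0 .
\]
The functor $Q\otimes_B-$ turns its first map into the inclusion $\bigoplus_lEx_l\to E$, with cokernel $k$. This proves the claim.

\emph{Step 2.} The dg $B$-modules are the modules over the finite-dimensional algebra $\Delta$ obtained by adjoining to $B$ the two parity projections and the differential. Call a dg module graded-projective if it is projective once differentials are forgotten. The projective $\Delta$-modules are the contractible graded-projective modules.

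Let $X$ be graded-projective. Splicing the shifts of $0\to X\to\cone(1_X)\to X[1]\to0$ gives an acyclic complex $P_X$ of projective $\Delta$-modules. For any $Y$, the complex $\Hom_\Delta(P_X,Y)$ is the $2$-periodic complex of graded $B$-linear maps $X\to Y$. It is acyclic if $Y$ is contractible, so $X\in\GProj\Delta$. Conversely, a module in $\GProj\Delta$ is an arbitrarily high syzygy, and the graded algebra underlying $B$ has finite global dimension. So it is graded-projective. Thus $\uGProj\Delta$ is the homotopy category of graded-projective dg modules. Since $B$ is triangular, each of these has a finite filtration with factors $Be_i\otimes U_i$, where the $U_i$ are complexes of vector spaces. They are therefore homotopically projective, and $\uGProj\Delta\approx\Der(B)$.

\emph{Step 3.} Let $C=\bigoplus_{i<w}\cone(s_i\colon e_iB\to e_{i+1}B)$, let $W$ be the $\Delta$-module $\Hom_k(C,k)$, and form the one-point extension
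\[
\Lambda=\begin{pmatrix}\Delta&W\\0&k\end{pmatrix},\qquad e=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
We view $\Delta$-modules as $\Lambda$-modules annihilated by $e$. If $P$ is an acyclic complex of projective $\Lambda$-modules, then $\Lambda e\otimes eP$ is a contractible, degreewise split subcomplex. It splits off, leaving a complex $P'$ of projective $\Delta$-modules. The complex $P'$ is totally acyclic over $\Lambda$ if and only if it is so over $\Delta$ and $\Hom_\Delta(P',W\otimes U)$ is acyclic for all vector spaces $U$.

Up to homotopy the totally acyclic complexes over $\Delta$ are the $P_X$. The complex $\Hom_\Delta(P_X,W\otimes U)$ is the $2$-periodic complex $\Hom_k(C\otimes_BX,U)$, and it is acyclic for all $U$ exactly when $X\in\mathcal L$. So, up to projective summands, $\GProj\Lambda$ consists of the graded-projective modules in $\mathcal L$. Projective covers of $\Delta$-modules are the same over $\Delta$ and over $\Lambda$, hence so are the stable morphism spaces. We conclude that $\uGProj\Lambda\approx\mathcal L\approx\Der(E)$.
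\end{proof}

\section{Affine Systems of Linear Equations}\label{systems}

In this section $k=\mathbb F(t_1,\dots,t_p)$ is a rational function field over a prime field $\mathbb F$, where $p\geq0$. Computation in $k$ is effective. We attach to certain linear systems a ring $R$ and a division ring $\DD$. Then we find a system which satisfies the hypotheses of Lemma \ref{localize} for its own map $R\to\DD$.

\subsection{The Ambient Group}
Let $H=\ZZ^n$. Let $G$ be generated by copies $H^\pm_{i,\nu}$ of $H$, for $i\in\ZZ/11$ and $\nu\in\{1,2,3\}$, subject to the relations that any two copies commute, except for the pairs
\begin{itemize}
\item[(a)] $H^+_{i,\nu}$ and $H^-_{i',\nu}$, where $i'-i\in\{0,1,-1\}$;
\item[(b)] $H^-_{i,1}$ and $H^\pm_{i',\nu}$, where $i'-i\in\{2,3\}$.
\end{itemize}
This is a right-angled Artin group. Let $K_i$ be generated by the six copies with first index $i$, and let $L_i=\langle K_i,K_{i+1},K_{i+3}\rangle$. From the relations we read off
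\begin{equation}\label{products}
K_i=\prod_{\nu=1}^3\big(H^+_{i,\nu}*H^-_{i,\nu}\big),\qquad
L_i=\prod_{\nu=1}^3\big(P^+_{i,\nu}*P^-_{i,\nu}\big),
\end{equation}
where $P^+_{i,1}=H^+_{i,1}\times H^+_{i+1,1}\times K_{i+3}$, and $P^\pm_{i,\nu}=H^\pm_{i,\nu}\times H^\pm_{i+1,\nu}$ in the other five cases. Moreover $K_i$ commutes with $K_{i'}$ if $i'-i\in\{4,5,6,7\}$. Hence $G$ contains $L_{i+4}\times K_i$.

\subsection{Admissible Systems and their Rings}
Fix symbols $y_{i,r}$ for $i\in\ZZ/11$ and $r\geq1$.

\begin{defn}
An \textbf{affine system} has finitely many families $u$ of unknowns $z_u(j)$, $j\in H$, and finitely many families $\epsilon$ of equations. Each $\epsilon$ has a \textbf{type} $i\in\ZZ/11$ and is of the form
\begin{equation}\label{family}
\sum_\tau y_\tau\,z_{u_\tau}(a_\tau j+b_\tau)=\alpha\qquad(j\in H),
\end{equation}
or of the same form with the coefficients on the right. Here the sum is finite, $\alpha\in\{0,1\}$, $b_\tau\in H$, the \textbf{slopes} $a_\tau$ are endomorphisms of $H$, and each $y_\tau$ is $\pm1$ or $\pm y_{i,r}$ for some $r$.

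The system is \textbf{admissible} if each $u$ is assigned a type $i$ and a slope $a_u$ in such a way that $z_u$ occurs only in equations of type $i$, with slope $1$, and in equations of type $i+1$, with slope $a_u$. Its \textbf{shape} consists of $n$, the list of all families with their types, and the slopes $a_u$.
\end{defn}

Given a shape, we attach to each family $\omega$, of unknowns or of equations, a subgroup $G_\omega$ of $G$ and a homomorphism $\chi_\omega\colon G\to H$.
\begin{itemize}
\item If $u$ has type $i$, then $G_u=L_i$. The map $\chi_u$ is the identity on the copies of $H$ in $K_i$, it is $a_u$ on those in $K_{i+1}$, and it is zero on the others.
\item If $\epsilon$ has type $i$, then $G_\epsilon=L_{i+4}\times K_i$. The map $\chi_\epsilon$ is the identity on the copies of $H$ in $K_i$ and $K_{i+4}$, and it is zero on the others.
\end{itemize}
Put $N_\omega=G_\omega\cap\Ker\chi_\omega$, and define $R$ and $\Gamma$ by \eqref{RGamma}.

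The group $\Gamma$ embeds in a right-angled Artin group. Indeed, take further copies $H_\omega$ of $H$. Let $\widehat G$ be obtained from $G\times\prod H_\omega$ by adjoining, for each $\omega$, a generator $q_\omega$ which commutes with $G_\omega\times\prod_{\omega'\neq\omega}H_{\omega'}$. The preimage of this subgroup under the embedding $g\mapsto(g,(\chi_{\omega'} g)_{\omega'})$ is $N_\omega$. By Britton's lemma the embedding extends to $\Gamma\hookrightarrow\widehat G$. Put $\DD=\DD_\Gamma$. By Lemmas \ref{hnn} and \ref{field}, $R\to\DD$ is a stably flat localization.

The \textbf{multipliers of type $i$} are the following elements of $R$: the scalars $-1,t_1,\dots,t_p$; the standard generators of $K_{i+4}$ and their inverses; the $q_u$ with $u$ of type $i-3$; and the $q_\epsilon$ with $\epsilon$ of type $i-7$. All of them commute with $K_i$. We pad these eleven lists with $1$'s to a common length $N$, and interpret $y_{i,1},\dots,y_{i,N}$ as the $i$-th list. Every element of $R$ has a non-zero scalar multiple in the subring generated by all multipliers.

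All these data are computable from the shape alone.

\subsection{A System which Inverts all Matrices}
The proof below codes counter machines by piecewise affine maps, in the manner of Conway \cite{Con}.

\begin{prop}\label{machine}
There is an admissible affine system, the disjoint union of a left and a right system, with the following properties for the $R$, $\DD$ and $y_{i,r}$ given by its shape.
\begin{enumerate}
\item Both systems are regular over $\DD$.
\item If both are solvable in an $R$-ring, then every square matrix over $R$ which is invertible over $\DD$ is invertible over that ring.
\end{enumerate}
\end{prop}
\begin{proof}
We describe the left system. The right system is its mirror image, and we use the same $n$ for both.

\emph{Step 1: circuits.} A left \textbf{circuit} is a finite system with one equation for each of its unknowns $\xi$, of one of the kinds
\[
\xi=\alpha\quad(\alpha\in\{0,1\}),\qquad \xi=\xi'+\xi'',\qquad \xi=y_{i,r}\,\xi' .
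\]
Cyclic dependence is allowed. Right circuits are defined symmetrically. Let $W_e$ be the $e$-th recursively enumerable set of pairs $(N',C)$, where $C$ is a left or right circuit involving only symbols $y_{i,r}$ with $r\leq N'$.

Fix $e$ for the moment. Code by a natural number $m$ each triple consisting of a pair $(N',C)$ with $C$ a left circuit, a halting computation which shows that the pair lies in $W_e$, and an unknown of $C$. Call this unknown $\xi(m)$. If $m$ codes no triple, impose $\xi(m)=0$. We obtain a system in the unknowns $\xi(m)$, $m\in\mathbb N$, which is a disjoint union of circuits and contains every left circuit from $W_e$. The kind of the equation of $\xi(m)$, and its data $\alpha,m',m'',i,r,N'$, are primitive recursive functions of $m$, effectively in $e$.

\emph{Step 2: programs.} Let $\mathbf e$ be the last basis vector of $H$, and let $N$ be a parameter. A program has finitely many states $s$, with unknowns $z_s(j)$. Each state carries one of the following instructions, imposed for all $j\in H$:
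\begin{align*}
&\text{(I1)}& z_s(j)&=\alpha,\\
&\text{(I2)}& z_s(j)&=z_{s'}(aj+b),\\
&\text{(I3)}& z_s(j)&=z_{s'}(j)+z_{s''}(j),\\
&\text{(I4)}& z_s(j_1,\dots,3j_l+\rho,\dots,j_n)&=z_{s_\rho}(j)\qquad(\rho=0,1,2),\\
&\text{(I5)}& z_s(j)&=\textstyle\sum_{r'=1}^Ny_{i,r'}\,z_{s'}(j+r'\mathbf e).
\end{align*}
This is an affine system, in which (I5) has type $i$ and the other families have type $0$. Each unknown is the left side of exactly one equation. We call the unknowns on the right side its successors.

We let a coordinate $x\in\ZZ$ store the $3$-adic valuation of $2x+1$, a natural number. By (I2) we can reset a coordinate to $0$, copy it to another, and increase the stored number by one through $x\mapsto3x+1$. In (I4) the remainder is $1$ exactly when the stored number is positive, and that number is then decreased by one. So we can implement case distinctions and loops ``repeat $x$ times''. Each loop has a private coordinate, which is set on entry, decreased at each pass, and not otherwise changed inside the loop. Such loop programs compute all primitive recursive functions, effectively \cite{MR}. By induction on their structure, they terminate when started in any state with any $j\in H$.

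Put $[m]=((3^m-1)/2,0,\dots,0)$. Our program has an initial state $s_0$. To \emph{return with $m$} means to set $j=[m]$ by a loop program and pass to $s_0$. From $s_0$ the program reads the number $m$ stored in $j_1$, clears the other coordinates, and computes the kind and data of the equation of $\xi(m)$. The coordinate $j_n$ is not used for storage. The program continues as follows.
\begin{itemize}
\item If $\xi(m)=\alpha$, it applies (I1).
\item If $\xi(m)=\xi(m')+\xi(m'')$, it applies (I3), and the two branches return with $m'$ and $m''$.
\item If $\xi(m)=y_{i,r}\xi(m')$, it sets $j_n=-r$ by a loop and applies (I5) of type $i$. Then it divides $j_n$ by $3$, $N'$ times, using (I4), and passes to the instruction $z=0$ as soon as a remainder is non-zero. If none is, it returns with $m'$.
\end{itemize}
In the last case the branch $r'$ starts with $j_n=r'-r$. If $N'=N$, then $|r'-r|<3^N$, so only the branch $r'=r$ returns.

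Call the unknowns $z_{s_0}([m])$ \textbf{principal}. Starting from any unknown, a chain of successors ends at (I1) or reaches the state $s_0$. From $s_0$ it ends at (I1) or reaches a principal unknown. Therefore:
\begin{equation}\label{finite}
\text{no infinite chain of successors avoids the principal unknowns.}
\end{equation}

\emph{Step 3: admissibility.} Suppose that $z_s$ occurs with slope $a$ in a family $\epsilon$ of type $i$. Choose $l\in\{1,\dots,11\}$ congruent to $i$. Put $z^0=z_s$, and introduce new families $z^1,\dots,z^l$ with equations $z^{t+1}(j)=z^t(j)$ of type $t$, for $0\le t<l$. Replace $z_s$ by $z^l$ in all terms of $\epsilon$ of slope $a$. Do this separately for each triple $(s,\epsilon,a)$ of the program. The result is admissible: $z_s$ has type $0$, and $z^t$ has type $t-1$ for $t\geq1$; the slope of $z^l$ is $a$, and the other slopes are $1$. Adding these copies preserves solvability and regularity.

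\emph{Step 4: the choice of $e$.} The shape of the union of the left and the right system is computable from $e$. It does not depend on $N$, which affects only the number of terms in (I5). We now let $N$ be the length of the lists of multipliers for this shape.

The circuits which are regular over the division ring $\DD$ of this shape can be enumerated effectively in $e$. Indeed, by Lemma \ref{field}(ii), a matrix $f$ is invertible over $\DD$ if and only if there are a homomorphism $\widehat G\to\UT_l$, a matrix $f'$ over $k[\UT_l]$ and an element $0\neq c\in k[\UT_l]$ such that the image $\bar f$ satisfies $\bar ff'=c\cdot1$. So there is a total computable function $\phi$ for which $W_{\phi(e)}$ is the set of pairs $(N,C)$ with this $N$ and with $C$ regular over this $\DD$. By Kleene's recursion theorem \cite[Chapter 11]{Ro} there is an $e$ with $W_e=W_{\phi(e)}$. We fix such an $e$.

\emph{Step 5: verification.} Now $N'=N$ for all pairs in $W_e$. So eliminating the non-principal unknowns by substitution turns the equation of $z_{s_0}([m])$ into that of $\xi(m)$.

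Take finitely many unknowns of the program. By \eqref{finite} and K\"onig's lemma, they lie in a finite set which is closed under successors and whose principal unknowns make up a union of whole circuits. In the corresponding square subsystem, \eqref{finite} allows us to order the non-principal unknowns so that their block is unitriangular. Eliminating them leaves a disjoint union of circuits, all regular over $\DD$. This proves (i).

Let $f$ be a square matrix over $R$ which is invertible over $\DD$. After scaling, its entries lie in the subring generated by the multipliers. Let $v$ be a column of the identity matrix. Write $f\xi=v$ as $\xi=(1-f)\xi+v$, and introduce an unknown for each intermediate sum and product. Since $-1$ is a multiplier, this gives a left circuit. Eliminating the new unknowns gives back $f\xi=v$, so the circuit is regular and occurs in $W_e$. A solution of the left system therefore provides a right inverse of $f$. In the same way the right system provides a left inverse. This proves (ii).
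\end{proof}

\section{Division Algebras as Homology of Finite Cell Algebras}

We now show that, in the $\ZZ/2$-graded setting, the infinite system of Proposition \ref{machine} can be imposed by finitely many cells.

\begin{thm}\label{division}
Over any field $k$ of finite transcendence degree there is a finite cell algebra whose homology is an infinite-dimensional division algebra concentrated in even degree.
\end{thm}

We will obtain the division algebra $\DD=\DD_\Gamma$. By Lemma \ref{field}(iii) it remains a division algebra under algebraic extensions of $k$. So we may assume that $k$ is as in Section \ref{systems}. Fix the system of Proposition \ref{machine}.

\subsection{A Resolution of the Division Ring}
For a free product $L=P^+*P^-$, let $C(L)$ be the chain complex
\[
kL\longrightarrow k[L/P^+]\oplus k[L/P^-],\qquad 1\longmapsto P^+-P^-,
\]
of its Bass--Serre tree. For a direct product $L$ of $l$ such free products, let $C(L)$ be the tensor product of these complexes. It resolves the trivial module. Its top term $C_l(L)$ is free on one generator $c$. The lower terms are finite sums of modules $k[L/P]$, where $P$ is a product of groups $P^\pm$, one from each factor in a non-empty set of factors.

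By \eqref{products} this applies to $K_i$ and $G_u$ with $l=3$, and to $G_\epsilon$ with $l=6$. Let $G_\omega$ act on the basis $H$ of $kH$ by translation through $\chi_\omega$, and put
\[
C^\omega=kG\otimes_{kG_\omega}\big(C(G_\omega)\otimes kH\big),
\]
with differential $\partial$. Each of the groups $P^\pm$ of $G_\omega$ contains a copy of $H$ on which $\chi_\omega$ is the identity, so it acts transitively on $H$. This gives the following.
\begin{itemize}
\item[(C1)] $C^\omega$ is a resolution of $k[G/N_\omega]$.
\item[(C2)] Its top term is free over $kG$ on the elements $c_\omega(j)=c\otimes j$, for $j\in H$.
\item[(C3)] Every other term has a finite resolution by finitely generated free $kG$-modules. Indeed it is a finite sum of modules $k[G/(P\cap\Ker\chi_\omega)]$, and $P\cap\Ker\chi_\omega$ is a finitely generated free abelian group or the product of such a group with some $K_i$.
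\end{itemize}

By (C1) and the K\"unneth formula, $\widetilde R=T(\bigoplus_\omega C^\omega)\rtimes G$ maps quasi-isomorphically onto $R$. Lift $q_\omega$ to $C^\omega_0$ as the trivial coset of the product of all the groups $P^+$, tensored with the basis element $0\in H$. This lift is fixed by $K_{i+3}$ if $\omega$ is a family of unknowns of type $i$, and by $K_{i+7}$ if $\omega$ is a family of equations of type $i$. Thus the multipliers become elements of degree $0$ of $\widetilde R$, and those of type $i$ still commute with $K_i$.

Let $S=\widetilde R\langle z_u(j),h_\epsilon(j)\rangle$, where $z_u(j)$ has degree $0$, $h_\epsilon(j)$ has degree $1$, and for the family \eqref{family}
\[
\partial h_\epsilon(j)=\sum_\tau y_\tau z_{u_\tau}(a_\tau j+b_\tau)-\alpha .
\]
Here and below, the $y_\tau$ are written on the right for the families of the right system. Attaching cells preserves quasi-isomorphisms, so Lemma \ref{localize} and Proposition \ref{machine} give
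\begin{equation}\label{untwisted}
\Ho_0(S,\partial)=\DD,\qquad\Ho_l(S,\partial)=0\quad(l>0).
\end{equation}

\subsection{The Twisted Differential}
Fix a family $\epsilon$ of type $i$, as in \eqref{family}. Let
\[
\bar C=kG\otimes_{kK_i}\big(C(K_i)\otimes kH\big),
\]
where $K_i$ acts on $kH$ through $\chi_\epsilon$, and put $\bar c(j)=c\otimes j\in\bar C_3$. We define three equivariant maps.

First, write $C(G_\epsilon)=C(L_{i+4})\otimes C(K_i)$. Let $\pi\colon C^\epsilon\to\bar C$ vanish on the part coming from $C_{<3}(L_{i+4})$, and let it send $c\otimes x\otimes j$ to $x\otimes j$. This is well defined since $C_3(L_{i+4})$ is free on $c$. The map $\pi$ has degree $-3$, and
\[
\pi\partial=-\partial\pi,\qquad\pi c_\epsilon(j)=\bar c(j).
\]

Second, consider a term $\tau$. By admissibility $u_\tau$ has type $i$ or $i-1$. So $K_i$ lies in $G_{u_\tau}$, compatibly with \eqref{products}, and this induces a chain map $C(K_i)\to C(G_{u_\tau})$ with $c\mapsto c$. Admissibility also gives $\chi_{u_\tau}=a_\tau\chi_\epsilon$ on $K_i$. Hence $\iota_\tau(x\otimes j)=x\otimes(a_\tau j+b_\tau)$ defines a $K_i$-equivariant chain map $C(K_i)\otimes kH\to C^{u_\tau}$. As the $y_\tau$ commute with $K_i$, we obtain a chain map
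\[
\beta\colon\bar C\longrightarrow\widetilde R,\qquad\beta(g\otimes v)=g\Big(\sum_\tau y_\tau\,\iota_\tau(v)\Big)g^{-1}.
\]

Third, $k[K_i/H^+_{i,1}]$ is one of the six summands of $C_2(K_i)$. Let $\eta\colon\bar C\to k$ take the sum of the coefficients on the corresponding permutation summand of $\bar C_2$, and let it vanish on all other summands in all degrees. Then $\eta\partial\bar c(j)=1$, and $\eta\partial$ vanishes on $\bar C_{\leq2}$.

Put $\varphi=\beta-\alpha\eta$. Let $d$ be the odd derivation of $S$ which vanishes on $kG$ and on the $z_u(j)$, and which is given on the other generators by
\begin{equation}\label{twist}
\begin{aligned}
dv&=\partial v&&(v\in C^u_{\leq2}),\\
dc_u(j)&=\partial c_u(j)-z_u(j),\\
dv&=\partial v+\varphi\pi v&&(v\in C^\epsilon_{\leq5}),\\
dc_\epsilon(j)&=\partial c_\epsilon(j)+\varphi\bar c(j)+h_\epsilon(j),\\
dh_\epsilon(j)&=\partial h_\epsilon(j).
\end{aligned}
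\end{equation}
It is well defined by equivariance and (C2). The difference $d-\partial$ is a sum of derivations of degrees $-3$ and $-5$.

\begin{lem}\label{twisted}
We have $d^2=0$, and the homology of $(S,d)$ is $\DD$, in even degree.
\end{lem}
\begin{proof}
Since $d^2$ is a derivation, it suffices to check generators, and only those in $C^\epsilon$ need an argument. For $w\in\bar C_{\leq2}$ we have $d\varphi w=\beta\partial w=\varphi\partial w$. So for $v\in C^\epsilon_{\leq5}$,
\[
d^2v=\varphi\pi\partial v+\varphi\partial\pi v=0 .
\]
In the top degree, $\varphi\bar c(j)=\sum_\tau y_\tau c_{u_\tau}(a_\tau j+b_\tau)$ and $\beta\partial\bar c(j)=\varphi\partial\bar c(j)+\alpha$. Hence
\[
d\varphi\bar c(j)=\beta\partial\bar c(j)-\sum_\tau y_\tau z_{u_\tau}(a_\tau j+b_\tau)=\varphi\partial\bar c(j)-\partial h_\epsilon(j).
\]
Consequently $d^2c_\epsilon(j)=\varphi\pi\partial c_\epsilon(j)+\varphi\partial\bar c(j)-\partial h_\epsilon(j)+\partial h_\epsilon(j)=0$.

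The part $S_0$ of degree $0$ consists of $d$-cycles, so there is an algebra map $S_0\to\Ho(S,d)$. The component of highest degree of a $d$-cycle is a $\partial$-cycle. If that degree is positive, the component equals $\partial w$ for some $w$, by \eqref{untwisted}, and subtracting $dw$ lowers the degree. So the map is surjective. If $dw\in S_0$, the same reduction changes $w$ by $d$-boundaries until it has degree at most $1$, and then $dw=\partial w$. So the kernel is $\partial S_1$, and \eqref{untwisted} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{division}]
Let $V=\bigoplus_uC^u_{\leq2}\oplus\bigoplus_\epsilon C^\epsilon_{\leq5}$. By \eqref{twist}, $E=T(V)\rtimes G$ is a dg subalgebra of $(S,d)$. Since $d$ lowers degrees, $E$ is built from $kG$ by adjoining $V_0,V_1,\dots,V_5$ in turn, as in Lemma \ref{attach}. By (C3) and Corollary \ref{raagmodel}, $E$ has a finite model.

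By (C2), $S$ is freely generated over $E$ by the elements $c_u(j)$, $z_u(j)$, $c_\epsilon(j)$, $h_\epsilon(j)$. Now $dc_u(j)+z_u(j)$ lies in $E$, and $dc_\epsilon(j)-h_\epsilon(j)$ lies in the subalgebra generated by $E$ and the $c_u(j')$. So $S$ is also freely generated over $E$ by the elements $c_\omega(j)$ and $dc_\omega(j)$. These span a contractible complex $U$, and as a complex $S$ is the direct sum of $E$ and the contractible complexes $E\otimes(U\otimes E)^{\otimes l}$, $l\geq1$. Thus $E\to(S,d)$ is a quasi-isomorphism. By Lemma \ref{twisted}, a finite model of $E$ has homology $\DD$. This is infinite-dimensional, since it contains $k\Gamma$.
\end{proof}

\section{The Role of the Ground Field}

We return to Gorenstein-projective modules and prove the results announced in the introduction.

\begin{thm}\label{counter}
Let $k$ be a field of finite transcendence degree. There are a finite-dimensional $k$-algebra $\Lambda$ and two non-isomorphic, infinite-dimensional, indecomposable modules $M_0,M_1\in\GProj\Lambda$ with the following properties.
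\begin{enumerate}
\item Every Gorenstein-projective module is a direct sum of a projective module and copies of $M_0$ and $M_1$. In particular $(\ddagger)$ holds and $(\dagger)$ fails.
\item $\uGProj\Lambda$ is phantomless. It is equivalent to $\Mod\DD\times\Mod\DD$ for an infinite-dimensional division algebra $\DD$.
\item $\Gproj\Lambda=\proj\Lambda$, and $\Lambda$ is not virtually Gorenstein.
\end{enumerate}
\end{thm}
\begin{proof}
Take a finite cell algebra $E$ as in Theorem \ref{division}, with homology $\DD$, and take $\Lambda$ as in Proposition \ref{realize}. Choosing a homogeneous $\DD$-basis of its homology shows that any dg $E$-module is quasi-isomorphic to a direct sum of copies of $E$ and $E[1]$. Hence
\[
\uGProj\Lambda\ \approx\ \Der(E)\ \approx\ \Mod\DD\times\Mod\DD .
\]

Call a module reduced if it has no non-zero projective summand. Equivalently, all its maps to projective modules land in the radical; so direct sums of reduced modules are reduced. Every module is the direct sum of a projective and a reduced module. Indeed, by Zorn's lemma it has a maximal flat pure submodule, and this is projective and pure-injective, so it splits off. An endomorphism of a reduced module which factors through a projective has image in the radical, so these endomorphisms form a nilpotent ideal. It follows that stably isomorphic reduced modules are isomorphic.

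Let $M_0$ and $M_1$ be the reduced modules corresponding to $E$ and $E[1]$. Their stable endomorphism rings are $\DD^{\mathrm{op}}$. So they are infinite-dimensional and have local endomorphism rings. The previous paragraph gives (i), and Lemma \ref{phantom} completes (ii). By (i) we have $\Gproj\Lambda=\proj\Lambda$. Filtered colimits of projective $\Lambda$-modules are projective and $M_0$ is not, so $\Lambda$ is not virtually Gorenstein.
\end{proof}

\begin{thm}\label{main}
For an algebraically closed field $k$ the following are equivalent.
\begin{enumerate}
\item $k$ has infinite transcendence degree over its prime field.
\item Every finite-dimensional $k$-algebra which satisfies $(\ddagger)$ satisfies $(\dagger)$.
\item Every finite-dimensional $k$-algebra $\Lambda$ with $\uGProj\Lambda$ phantomless is virtually Gorenstein.
\end{enumerate}
\end{thm}
\begin{proof}
By Corollary \ref{complex}, (i) implies (ii) and (iii). If (i) fails, then the algebra of Theorem \ref{counter} violates both.
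\end{proof}

\begin{cor}
There is a finite-dimensional $\overline{\mathbb Q}$-algebra $\Lambda$ such that $\GProj\Lambda$ is pure-semisimple and $\GProj(\Lambda\otimes_{\overline{\mathbb Q}}\mathbb C)$ is not.
\end{cor}
\begin{proof}
Combine Theorems \ref{counter} and \ref{positive}.
\end{proof}

\begin{rem}
Theorem \ref{counter} needs no assumption on $k$ besides the transcendence degree; it applies for instance to finite fields and to $\mathbb Q$. For a field of infinite transcendence degree which is not algebraically closed, Theorem \ref{positive} covers the algebras defined over an algebraically closed subfield. We do not decide whether $(\ddagger)$ implies $(\dagger)$ for all algebras over such a field.
\end{rem}

\end{document}
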